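\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rh}{\hat{\bm r}}

\begin{document}

\title{Optimal and field-insensitive simulation of dipolar spin models with dysprosium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anich \emph{et al.} proposed to simulate an $XYZ$ model with two nearly degenerate opposite parity levels of dysprosium. Their couplings are tuned by one mixing angle and require magnetic field noise of a few $\mu$G. We show theoretically that the same levels, driven only by global electric fields, give independent control of all 30 couplings of the general symmetric dipolar spin-1/2 model, with no first-order sensitivity to static magnetic fields in any direction. Within first-order average Hamiltonian theory we determine exactly which bond-dependent $XYZ$ models the magnetic dipole interaction can produce, allowing any time-dependent choice of two atomic states and even single-site addressing. Our scheme reaches all of them, so its rates are optimal. For models with off-diagonal couplings it is within a factor of 1.52 of the optimum. At 266~nm spacing a Kitaev model with dipolar tails has a coupling of up to 233~Hz and an estimated radiative lifetime of 4~s. We also show that electric dipoles cannot raise the optimal $XYZ$ rates by more than 12\% at a lifetime of 250~ms.
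\end{abstract}

\maketitle

\section{Introduction}

The dipole-dipole interaction (DDI) depends on the direction of the bond between two particles. This makes it a natural resource for models of quantum magnetism in which different bonds couple different spin components, such as the Kitaev and compass models~\cite{Kitaev,Nussinov}.

Polar molecules were proposed early for this purpose~\cite{Micheli}. Gorshkov, Hazzard and Rey~\cite{GHR} wrote down the general dipolar spin-1/2 Hamiltonian, which has 30 spin-spin coefficients. They suggested that its coefficients might be independently controllable and left the question open. For the Kitaev model they gave a numerical solution with 25 microwave-dressed rotational states. Wall, Maeda and Carr~\cite{Wall} obtained a family of $XYZ$ models from symmetric top molecules and one microwave field.

Periodic pulses offer a second route, demonstrated with Rydberg atoms and molecules~\cite{Geier,Scholl,Miller}. The theory of global pulses covers qubits~\cite{Masanes} and larger spins~\cite{Choi}. Pulses within a fixed pair of states transform all bonds in the same way and cannot change the trace of the coupling matrix. Rydberg proposals for Kitaev-type couplings use local modulation~\cite{Nishad} or a native interaction with a fixed Heisenberg part~\cite{LiZhai}.

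Magnetic atoms~\cite{Chomaz} are simpler to prepare, but the moment that couples them to each other also couples them to stray fields. Field-insensitive hyperfine states of Er avoid this, with exchange rates of a few hertz and no Ising term~\cite{Douglas}. Dy has in addition a pair of opposite parity states (OPS) with $J=10$ and $J=9$, analyzed in Ref.~\cite{Lepers} and since measured~\cite{Seifert}. Along with a new Dy apparatus, Anich \emph{et al.}~\cite{Anich} proposed to make two dressed sublevels of the OPS degenerate. They obtain an $XYZ$ model with spin-orbit terms, one continuous tuning parameter and a lifetime of about 250~ms. It requires field noise of a few $\mu$G, whereas the level they report is below $100~\mu$G.

In this article we remove the restriction on the couplings and the sensitivity to slow fields, and we prove that the resulting $XYZ$ rates are the largest that the magnetic DDI allows. The isospin consists of the states $m=\pm J$ along a moving axis. The individual tools are known. Such states form an Ising doublet~\cite{Chibotaru}, and in the OPS they are dark to a parallel electric field~\cite{Lepers}. Rotating a dipole tunes its mean interaction~\cite{Giovanazzi,Tang}, and a rotating electric field averages out static magnetic fields~\cite{Leanhardt}. A quadratic spin coupling superposes $m=\pm J$~\cite{Agarwal}, as demonstrated in Dy~\cite{Chalopin}. What is new is that these tools together generate every dipolar spin-spin coupling, and the matching bounds on all other schemes. The work is theoretical and concerns only the spin-model proposal of Ref.~\cite{Anich}.

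Section~\ref{sec:results} defines the problem and states the results. Section~\ref{sec:setup} describes the controls. In Sec.~\ref{sec:proc} we construct the sequences and characterize them, and we conclude in Sec.~\ref{sec:concl}. The longer derivations are in the appendices.

\section{Theoretical prospects and Motivation}
\label{sec:results}

We consider pinned atoms with integer angular momentum $J\ge3$ and maximal magnetic moment $\mu=g_J\mu_BJ$. With $\bm m=\bm J/J$, the magnetic DDI and the stray fields $\bm b_i$ give
\begin{equation}
H=C\sum_{i<j}\frac{\bm m_i\cdot D(\rh_{ij})\,\bm m_j}{r_{ij}^3}
+\mu\sum_i\bm b_i\cdot\bm m_i ,
\label{eq:H}
\end{equation}
where $C=\mu_0\mu^2/4\pi$ and $D(\rh)=1-3\rh\rh^T$.

By a \emph{protocol} we mean any single-atom control that carries two orthonormal states of each atom along some path. It is described by isometries $V_i(t)$ from the isospin space into the atomic states. Instantaneous pulses are allowed. The protocol is \emph{global} if $V_i$ does not depend on $i$. Static dressing, continuous driving and pulse sequences are all included. The projected moment
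\begin{equation}
V^\dagger m_\alpha V=m^0_\alpha+\sum_a g_{\alpha a}\sigma^a
\label{eq:g}
\end{equation}
defines a real $3\times3$ matrix $g(t)$. To first order in Eq.~(\ref{eq:H})~\cite{Haeberlen}, the spin-spin Hamiltonian is
\begin{equation}
H_K=C\sum_{i<j}\frac{\bm\sigma_i\cdot K(\rh_{ij})\,\bm\sigma_j}{r_{ij}^3},
\quad K=\overline{g_i^TDg_j},
\label{eq:K}
\end{equation}
where the bar is a time average. A static stray field adds $\mu\sum_i\bm b_i\cdot\overline{g}_i\,\bm\sigma_i$. All our optimality statements refer to this first-order setting with one isospin per atom.

For a global protocol $K(\rh)$ is symmetric, and each of its six entries is a real combination of the five spherical harmonics of rank two. These are the 30 coefficients of Ref.~\cite{GHR}. We call any such $K$ a \emph{model}, and a diagonal one an $XYZ$ model.

The doublet of Ref.~\cite{Anich} consists, at small mixing angle, of $m=-10$ and $m=-9$. Up to signs it has
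\begin{equation}
g=\diag(\sqrt5,\sqrt5,1/2)/10 .
\label{eq:gA}
\end{equation}
Its squared norm $\|g\|^2=\tr g^Tg$ is $0.1025$. Its field sensitivity cannot be removed by another static choice, because a constant $g$ with $\overline g=0$ gives $K=0$.

We establish three results.

\textbf{(A)} An $XYZ$ model $K=\diag(K_x,K_y,K_z)$ is produced by some protocol if and only if
\begin{equation}
\sum_{a=x,y,z}\ \max_{\rh}K_a(\rh)\le1 .
\label{eq:A}
\end{equation}
In a planar lattice, write $K_a=\alpha_a+\beta_a\cos2(\phi-\phi_a)$, where $\phi$ is the bond angle. The condition is then
\begin{equation}
\sum_a\max\bigl(\alpha_a+|\beta_a|,\,-2\alpha_a\bigr)\le1 .
\label{eq:planar}
\end{equation}
Every such model is produced by a global protocol on the states $m=\pm J$ with $\overline g=0$ and $\bm m^0=0$.

\textbf{(B)} Protocols of the same kind produce a positive multiple of every model. If any protocol produces $K$, they produce $K/\lambda_J$, where
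\begin{equation}
\lambda_J=\tfrac54(1+1/J)^2 .
\label{eq:B}
\end{equation}
This factor cannot be lowered below $\frac54(1+1/J)$. For $J=10$ the two numbers are $1.5125$ and $1.375$.

\textbf{(C)} Let a global protocol use arbitrary superpositions of the two OPS, with both magnetic and electric DDI. Let $1/t_9$ be its mean decay rate through the $J=9$ level. Any $XYZ$ model that it produces obeys
\begin{equation}
\sum_a\max_{\rh}K_a(\rh)\le1+\frac{t_*}{t_9},\qquad t_*\approx28~\text{ms}.
\label{eq:C}
\end{equation}

The bounds in (A) and (B) include protocols with single-site addressing. For these we require that Eq.~(\ref{eq:K}) be realized for all pairs on arbitrarily large two- or three-dimensional lattices. Addressing may still help if only nearest-neighbor couplings are prescribed.

\section{Control setup}
\label{sec:setup}

Two operations are needed. One sets the direction of the moment in space (Sec.~\ref{sec:hold}). The other selects the isospin component that the moment represents (Sec.~\ref{sec:twist}).

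\subsection{Stretched doublet in an electric field}
\label{sec:hold}

In $^{164}$Dy the $J=9$ level lies $\Delta=h\times33.55$~GHz above the $J=10$ level, and the reduced dipole matrix element is $d=7.65$~D~\cite{Seifert}. The calculated decay rates are $\Gamma=2.98\times10^4$~s$^{-1}$ for $J=9$ and $0.036$~s$^{-1}$ for $J=10$. The lower level has $\mu=13\mu_B$~\cite{Lepers}. We neglect all other levels. To second order, an electric field $\mathcal E\bm n$ shifts the lower level by~\cite{Lepers,Seifert}
\begin{equation}
H_S=q\bigl[(\bm n\cdot\bm J)^2-J^2\bigr],\qquad q=\frac{d^2\mathcal E^2}{3990\,\Delta}.
\label{eq:stark}
\end{equation}
The states $|{\pm J}\rangle$ along $\bm n$ have no $J=9$ admixture and stay degenerate. A gap $\Delta_g=(2J-1)q$ separates them from the other sublevels.

For a large gap this doublet follows $\bm n(t)$ (Appendix~\ref{app:conv}). We use a body frame with $z$ axis $\bm n$ and angular velocity $\bm\omega=\bm n\times\dot{\bm n}$. The transverse components of $\bm J$ have no matrix elements within the doublet. Hence the inertial term $-\hbar\bm\omega\cdot\bm J$ drops out, and the projected moment is $\bm n\,\sigma^z$.

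\subsection{Isospin rotations}
\label{sec:twist}

We switch off the field along $\bm n$ and apply one along a perpendicular direction $\bm e$, at body azimuth $\chi$, for a time $t_p=\pi\hbar/2q$. For integer $m$, $e^{-i\pi m^2/2}$ equals $1$ if $m$ is even and $-i$ if $m$ is odd. Therefore~\cite{Agarwal,Chalopin}
\begin{equation}
e^{-i\pi(\bm e\cdot\bm J)^2/2}=\frac{e^{-i\pi/4}}{\sqrt2}\bigl(1+i\,e^{-i\pi\bm e\cdot\bm J}\bigr).
\label{eq:twist}
\end{equation}
The half-turn $e^{-i\pi\bm e\cdot\bm J}$ acts on the doublet as
\begin{equation}
(-1)^J(\sigma^x\cos2J\chi+\sigma^y\sin2J\chi).
\end{equation}
The pulse thus returns the atom to the doublet exactly. It rotates the isospin by $\pi/2$ about an equatorial axis chosen through $\chi$. The shift $\chi\to\chi+\pi/2J$ gives the inverse rotation.

After pulses with net isospin rotation $U$, write $U^\dagger\sigma^zU=\bm u\cdot\bm\sigma$. Equation~(\ref{eq:g}) becomes
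\begin{equation}
g=\bm n\bm u^T,\qquad \bm m^0=0 .
\label{eq:rankone}
\end{equation}
One pulse takes $\bm u$ to any perpendicular direction, so two pulses take it to any direction. The unit vectors $\bm n$ and $\bm u$ are therefore independently adjustable. Since $\bm m^0=0$, edges and vacancies generate no one-body fields.

\section{Procedures and system characterization}
\label{sec:proc}

We first describe the basic stage of a sequence (Sec.~\ref{sec:stage}). We then combine stages into $XYZ$ models (Sec.~\ref{sec:xyz}) and general models (Sec.~\ref{sec:general}). Field noise and practical parameters follow in Secs.~\ref{sec:noise} and~\ref{sec:numbers}.

\subsection{Rotating-field stage}
\label{sec:stage}

Write a rank-two harmonic as $k(\rh)=\rh^TA\rh$, with $A$ symmetric and traceless. Its maximum $k_{\max}$ is the largest eigenvalue of $A$. The matrix $G=(k_{\max}-A)/3$ is positive semidefinite, has rank at most two, and satisfies
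\begin{equation}
\tr G=k_{\max},\qquad \tr[D(\rh)G]=k(\rh).
\label{eq:G}
\end{equation}
Let $G=\gamma_1\bm f_1\bm f_1^T+\gamma_2\bm f_2\bm f_2^T$ with orthonormal $\bm f_{1,2}$ and $\gamma_1\ge\gamma_2$. At fixed $\bm u$ we turn the field as
\begin{equation}
\bm n\propto\gamma_1\cos\vartheta\,\bm f_1+\gamma_2\sin\vartheta\,\bm f_2 ,
\label{eq:ellipse}
\end{equation}
with $\vartheta$ running at constant speed from $0$ to $2\pi$ and back. For $\gamma_2=0$ this means two quick reversals of $\bm n$. The elementary integral
\begin{equation}
\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,
\frac{\gamma_1^2\cos^2\vartheta}{\gamma_1^2\cos^2\vartheta+\gamma_2^2\sin^2\vartheta}
=\frac{\gamma_1}{\gamma_1+\gamma_2}
\end{equation}
shows that $\bm n\bm n^T$ averages to $G/k_{\max}$. The vector $\bm n$ itself averages to zero.

A stage that occupies a fraction $k_{\max}$ of the cycle therefore adds $k(\rh)\bm u\bm u^T$ to $K$ and nothing to $\overline g$.

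\subsection{$XYZ$ models}
\label{sec:xyz}

Use one stage for each $K_a$, with $\bm u$ along the isospin axis $\bm e_a$. The three stages fit into a cycle exactly when Eq.~(\ref{eq:A}) holds. Any remaining time is shared equally among circular rotations in three orthogonal planes, which add nothing because $\tr D=0$. This proves that Eq.~(\ref{eq:A}) is sufficient.

We halve the $z$ and $x$ stages and use the order $z,x,y,x,z$. The pulses and the reorientations of $\bm n$ between stages are undone in reverse order. The cycle then closes, is symmetric in time, and needs four pulses.

For necessity, let $\bm g_a$ be column $a$ of $g$ in an arbitrary global protocol. Since $D\le1$,
\begin{equation}
\sum_a\max_{\rh}K_a
=\sum_a\max_{\rh}\overline{\bm g_a^TD\bm g_a}
\le\overline{\|g\|^2}.
\label{eq:budget}
\end{equation}
Appendix~\ref{app:doublet} proves that every doublet obeys
\begin{equation}
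\|g\|\le1,\qquad g_1+g_2+g_3\le1+1/J ,
\label{eq:bounds}
\end{equation}
where $g_1\ge g_2\ge g_3$ are the singular values of $g$. This gives Eq.~(\ref{eq:A}). Appendix~\ref{app:local} extends the argument to single-site addressing. Only the stretched doublets have $\|g\|=1$, so no global protocol on other states reaches the limit.

In a plane, a rank-two harmonic is fixed up to terms that are odd under reflection in that plane. Every extension to the sphere takes the value $-2\alpha_a$ along the normal, so its maximum is at least $\max(\alpha_a+|\beta_a|,-2\alpha_a)$. The even extension has exactly this maximum. This gives Eq.~(\ref{eq:planar}) and completes (A).

\begin{table}
\caption{\label{tab}Exact ranges of planar models from Eq.~(\ref{eq:planar}). For the Kitaev model the $\phi_a$ are the three bond directions. The last column is the coefficient $4\kappa E_0/h$ of $S^a_iS^a_j$, with $\bm S=\bm\sigma/2$, for 266-nm bonds and instantaneous pulses.}
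\begin{ruledtabular}
\begin{tabular}{llcc}
Model & Nonzero $K_a/\kappa$ & $\kappa$ & Rate (Hz)\\ \hline
Heisenberg & $1,\,1,\,1$ & $[-\frac16,\frac13]$ & $[-78,155]$\\
$XY$ & $1,\,1$ & $[-\frac14,\frac12]$ & $[-117,233]$\\
Compass & $\cos^2\phi,\ \sin^2\phi$ & $[-\frac12,\frac12]$ & $[-233,233]$\\
Kitaev & $\frac{1+2\cos2(\phi-\phi_a)}{3}$ & $[-\frac12,\frac13]$ & $[-233,155]$
\end{tabular}
\end{ruledtabular}
\end{table}

At a distance $r=266$~nm the energy scale is $E_0=C/r^3=h\times117$~Hz. Table~\ref{tab} lists examples. For the ferromagnetic Kitaev model each $G$ lies in the lattice plane, with $(\gamma_1,\gamma_2)=(5/18,1/18)$ and $\bm f_1$ along one bond. Equation~(\ref{eq:G}) gives $-1/2$ on that bond and zero on the other two.

This is the model of Ref.~\cite{GHR}, including its $1/r^3$ tails. In units of the squared dipole moment over $r^3$, the coefficient of $-S^a_iS^a_j$ is $2$ here and $0.0284$ there. Strongly polar molecules can still have the larger absolute rate.

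\subsection{Models with off-diagonal couplings}
\label{sec:general}

Define the cost $\Lambda(K)$ as the least total weight $\sum_lp_l$ in a decomposition
\begin{equation}
K(\rh)=\sum_lp_l\,[\bm n_l^TD(\rh)\bm n_l]\,\bm u_l\bm u_l^T,\qquad p_l\ge0 .
\label{eq:dec}
\end{equation}
Each term is a stage, so our scheme produces $K/\Lambda(K)$ with $\overline g=0$. The cost is convex in $K$. For $XYZ$ models it equals the left side of Eq.~(\ref{eq:A}).

With $\bm u_\pm=(\bm e_a\pm\bm e_b)/\sqrt2$ we have
\begin{equation}
\bm e_a\bm e_b^T+\bm e_b\bm e_a^T=\bm u_+\bm u_+^T-\bm u_-\bm u_-^T .
\end{equation}
An entry $K_{ab}$ is therefore produced by two stages, with $k=\pm K_{ab}$. Nine stages give any model, and
\begin{equation}
\Lambda(K)\le\sum_a\max K_{aa}+\sum_{a<b}(\max K_{ab}-\min K_{ab}).
\end{equation}
All 30 coefficients are thus independent. The comparison with other protocols in (B) is proved in Appendix~\ref{app:cost}.

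The planar models of Refs.~\cite{Wall,Anich} have the form
\begin{equation}
K=\begin{pmatrix}X+W\cos2\phi&W\sin2\phi&0\\ W\sin2\phi&X-W\cos2\phi&0\\0&0&Z\end{pmatrix}.
\end{equation}
An isospin rotation about $z$ reverses $W$, so take $W\le0$. Use four terms with $\bm n=\bm u$ at the in-plane angles $0,\pi/4,\pi/2,3\pi/4$, each of weight $2|W|/3$. They give the $W$ terms and add $-2|W|/3$ to $X$. Equation~(\ref{eq:planar}) covers the remainder, so
\begin{equation}
\Lambda\le\tfrac83|W|+2f\bigl(X+\tfrac23|W|\bigr)+f(Z),
\end{equation}
where $f(x)=\max(x,-2x)$. The exchange, spin-orbit and Ising rates can be chosen freely, including their signs.

The doublet of Eq.~(\ref{eq:gA}) has $X=-0.025$, $W=-0.075$ and $Z=0.0025$, so $\Lambda\le0.2525$. Our scheme runs this magnetic model $3.96$ times faster. Its $XYZ$ part alone runs $9.76$ times faster. Reference~\cite{Anich} also mentions doublets of smaller $|m|$, with higher rates. These can outrun our scheme on their own off-diagonal models, but by no more than $\lambda_J$, and they remain field sensitive.

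\subsection{Magnetic field noise}
\label{sec:noise}

Within a stage, all projected terms of Eq.~(\ref{eq:H}) contain only the operators $\bm u\cdot\bm\sigma_i$ and therefore commute. The whole effect of the stray field is a factor $\prod_i\exp(-i\varphi_i\bm u\cdot\bm\sigma_i)$ with
\begin{equation}
\varphi_i=\frac{\mu}{\hbar}\int_0^\tau\bm b_i(t)\cdot\bm n(t)\,dt ,
\end{equation}
where $\tau$ is the duration of the stage. The path has $\int\bm n\,dt=0$ and $\bm n(\tau-t)=\bm n(t)$. Expanding $\bm b_i$ about $t=\tau/2$, the constant and linear terms drop out and
\begin{equation}
\frac{\hbar|\varphi_i|}{\tau}\le\frac{\mu\tau^2}{24}\max_t|\ddot{\bm b}_i| .
\label{eq:noise}
\end{equation}
For a large gap and instantaneous pulses, static fields and linear drifts thus cancel to all orders in their strength. They may differ from site to site.

Take $\tau=133~\mu$s and a field of amplitude $100~\mu$G. The right side of Eq.~(\ref{eq:noise}) is $h\times0.13$~Hz at 50~Hz and $h\times3.3$~Hz at 250~Hz. The Kitaev coefficient of $\sigma^a_i\sigma^a_j$ has magnitude $h\times58$~Hz. For Eq.~(\ref{eq:gA}), the same field along $z$ gives $h\times91$~Hz, against magnetic couplings of at most $h\times12$~Hz.

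The condition $\overline g=0$ can also be kept exactly when pulses and reorientations take a finite time. A pulse conserves $e^{i\pi J_z}$ in the body frame, so $J_x$ and $J_y$ have no matrix elements between the two evolving states. The projected moment is therefore always $\bm n(t)$ times an isospin operator. End each cycle with a half-turn about the body $x$ axis and repeat the same body-frame pulses, with $\bm n$ following the antipodal path. Then $g$ changes sign from one cycle to the next, while $g^TDg$ is unchanged.

White noise is not removed, but no global protocol does better on an $XYZ$ model. Let the three field components be independent, each with one-sided spectral density $S$. Component $\alpha$ dephases the isospin about the axis given by row $\alpha$ of $g$, at the rate $(\mu/\hbar)^2S\sum_ag_{\alpha a}^2$. The decay rate averaged over the three Bloch components is
\begin{equation}
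\tfrac23(\mu/\hbar)^2S\,\overline{\|g\|^2}\ \ge\ \tfrac23(\mu/\hbar)^2S\,\Lambda(K),
\end{equation}
by Eq.~(\ref{eq:budget}). Our sequence at full speed attains equality. The rate is then $0.9$~s$^{-1}$ for $\sqrt S=1$~pT$/\sqrt{\rm Hz}$.

\subsection{Lifetime and technical requirements}
\label{sec:numbers}

The following are analytic estimates for the ferromagnetic Kitaev sequence with cycle time $T=400~\mu$s.

A holding field of 5~kV/cm gives $\Delta_g=h\times53$~MHz. The axis turns at up to $\omega=2\pi\times150$~kHz, which admixes $m=\pm9$ with amplitude $\sqrt{J/2}\,\hbar\omega/\Delta_g\approx6\times10^{-3}$. Pulses at 1~kV/cm have $q=h\times111$~kHz and $t_p=2.3~\mu$s, and occupy 2.3\% of the cycle. The finite cycle time gives relative corrections of order $(E_0T/2\hbar)^2\approx2\%$.

During a pulse $\langle(\bm e\cdot\bm J)^2\rangle=5$, so the $J=9$ population is $95q/\Delta$. The decay probability per pulse is
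\begin{equation}
\frac{95\pi}{2}\frac{\hbar\Gamma}{\Delta}=2.1\times10^{-5},
\end{equation}
independent of the field strength. With $10^4$ pulses per second and the decay of the $J=10$ level, the radiative lifetime is about 4~s. By Eq.~(\ref{eq:el}), the electric dipoles induced during the pulses change $K$ by at most about $0.01$.

The main demand is on the electric fields, which must be steered on a microsecond scale. The variance of $(\bm e\cdot\bm J)^2$ in the doublet is $J(2J-1)/4$. A relative amplitude error $\delta$ therefore leaks a population of about $470\,\delta^2$ per pulse, equal to the radiative loss at $\delta=2\times10^{-4}$. Errors in $\chi$ are multiplied by $2J$.

Tensor light shifts of the lattice are equal for the two states, but they must be small compared with $q$ during the pulses. They also modulate the trap as $\bm n$ turns, so parametric resonances must be avoided. We have not modeled these apparatus-dependent effects.

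\section{Conclusions and Perspectives}
\label{sec:concl}

Equation~(\ref{eq:A}) determines which $XYZ$ models the magnetic DDI can generate at first order. Three rotations of an electric field, joined by four pulses, reach all of them while canceling slow magnetic fields. Nine stages give every symmetric dipolar spin-spin coupling.

The role of the OPS differs from that in Ref.~\cite{Anich}. Here the $J=9$ level provides control, and the interaction is magnetic. Little is lost by this choice: at $t_9=250$~ms, Eq.~(\ref{eq:C}) limits the gain from electric dipoles to less than 12\%.

The construction needs only a steerable shift of the form of Eq.~(\ref{eq:stark}). With a tensor light shift~\cite{Chalopin} it applies to the ground states of bosonic Dy, where $E_0=h\times68$~Hz, and of Er. The exact attainable set for off-diagonal models remains open within the factor $\lambda_J$.

\appendix

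\section{Bounds on the moment of an arbitrary doublet}
\label{app:doublet}

Rotations of space and of the isospin make $g$ diagonal, with the entry of largest modulus along $z$. Introduce an auxiliary spin 1/2 and the unit vector
\begin{equation}
|\Phi\rangle=(V\otimes1)(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)/\sqrt2 .
\end{equation}
Then $Jg_{\alpha\alpha}=\langle\Phi|J_\alpha\otimes(\sigma^\alpha)^T|\Phi\rangle$. For real $w_\alpha$ let
\begin{equation}
Y(\bm w)=\sum_\alpha w_\alpha J_\alpha\otimes\sigma^\alpha .
\end{equation}
Conjugation by a Pauli matrix reverses two of the $w_\alpha$, and an overall sign reverses all three. The operator norm $\|Y\|_{\rm op}$ is thus independent of their signs, and
\begin{equation}
J\sum_\alpha|w_\alpha g_{\alpha\alpha}|\le\|Y(\bm w)\|_{\rm op}.
\label{eq:dual}
\end{equation}

Let $w_z=w>0$ and $|w_x|,|w_y|\le v\le w$. The norm is convex in $(w_x,w_y)$, so it is at most its value at the corner $w_x=w_y=v$. There $Y$ conserves $J_z+\sigma^z/2$. Two states have the eigenvalue $wJ$. The other states form blocks $\{|m,\uparrow\rangle,|m+1,\downarrow\rangle\}$ with eigenvalues
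\begin{equation}
-\tfrac w2\pm\sqrt{w^2M^2+v^2\bigl[(J+\tfrac12)^2-M^2\bigr]},
\end{equation}
where $M=m+\frac12$ and $|M|\le J-\frac12$. Since $v\le w$, the root is largest at $|M|=J-\frac12$. Hence
\begin{equation}
\|Y\|_{\rm op}\le\tfrac w2+s,\qquad s^2=(J-\tfrac12)^2w^2+2Jv^2 .
\label{eq:norm}
\end{equation}
For $w=v=1$ the bound is $J+1$, and Eq.~(\ref{eq:dual}) gives the second inequality in Eq.~(\ref{eq:bounds}).

Concavity of the square root gives
\begin{equation}
ws\le(J-\tfrac12)w^2+\frac{2Jv^2}{2J-1}.
\end{equation}
Squaring Eq.~(\ref{eq:norm}) then yields
\begin{equation}
\|Y\|^2_{\rm op}\le J^2\Bigl(w^2+\frac{4v^2}{2J-1}\Bigr).
\end{equation}
Choose $w_\alpha=|g_{\alpha\alpha}|$, so that $w=g_1$ and $v=g_2$. Equation~(\ref{eq:dual}) gives
\begin{equation}
\|g\|^4\le g_1^2+\frac{4g_2^2}{2J-1}\le\|g\|^2 ,
\end{equation}
and so $\|g\|\le1$. For $J\ge3$, equality forces $g_2=g_3=0$ and $g_1=1$. The eigenvalues $m_z^0\pm1$ of $V^\dagger m_zV$ lie in $[-1,1]$, so they are $\pm1$. The doublet is then spanned by $|{\pm J}\rangle$.

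\section{Protocols with single-site addressing}
\label{app:local}

We show that an addressed protocol gives an average of $g^TDg$ over matrices obeying Eq.~(\ref{eq:bounds}). This is the only property of global protocols that the bounds in (A) and (B) use.

Restrict to one Bravais sublattice. Suppose that $K$ is realized on all pairs in each of a sequence of growing boxes of $N$ sites, and put $g_i=0$ outside the box. Regard $g_i$ as a vector with nine components and define
\begin{equation}
c_N(\bm r)=\frac1N\sum_i\overline{g_i\otimes g_{i+\bm r}} .
\end{equation}
These matrix-valued functions are positive definite and uniformly bounded. A subsequence converges pointwise to a function $c(\bm r)$. By Bochner's theorem, $c(\bm r)=\int e^{i\bm k\cdot\bm r}d\nu(\bm k)$ for a finite positive matrix-valued measure $\nu$ on the Brillouin zone.

Define the linear map $L_{\rh}[g\otimes g']=g^TD(\rh)g'$. At fixed $\bm r\ne0$ the fraction of boundary sites tends to zero, so $K(\rh)=L_{\rh}[c(\bm r)]$. Let $\bm e$ be a unit vector in the span of the lattice. Average this identity over the lattice vectors within a distance $R$ of $R^2\bm e$. As $R\to\infty$, $\rh$ tends to $\bm e$ uniformly, and the average of $e^{i\bm k\cdot\bm r}$ vanishes for $\bm k\neq0$. Dominated convergence gives
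\begin{equation}
K(\bm e)=L_{\bm e}[\nu(\{0\})].
\end{equation}

Now let $\tilde g_i$ be the mean of $g$ over the ball of radius $R$ about site $i$. It obeys Eq.~(\ref{eq:bounds}), since both conditions are convex. Along the subsequence,
\begin{equation}
\frac1N\sum_{i\in\rm box}\overline{\tilde g_i\otimes\tilde g_i}\ \to\ \int|F_R(\bm k)|^2d\nu(\bm k),
\end{equation}
where $F_R$ is the mean of $e^{i\bm k\cdot\bm r}$ over the ball. The right side tends to $\nu(\{0\})$ as $R\to\infty$. The convex hull of the tensors $g\otimes g$ allowed by Eq.~(\ref{eq:bounds}) is compact, so it contains $\nu(\{0\})$. Applying $L_{\bm e}$ proves the claim.

\section{Cost of reproducing another protocol}
\label{app:cost}

We prove
\begin{equation}
\Lambda(g^TDg)\le\tfrac54(g_1+g_2+g_3)^2 .
\label{eq:cost}
\end{equation}
With Eq.~(\ref{eq:bounds}) and the convexity of $\Lambda$, this gives Eq.~(\ref{eq:B}).

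The cost is invariant under orthogonal transformations of space and of the isospin, so take $g=\diag(g_1,g_2,g_3)$. For each pair $a<b$ use the two terms $\bm n=\bm u=(\bm e_a\pm\bm e_b)/\sqrt2$, each with weight $g_ag_b$. Their sum is $g_ag_b$ times
\begin{multline}
D_{ab}(\bm e_a\bm e_b^T+\bm e_b\bm e_a^T)\\
+\tfrac12(D_{aa}+D_{bb})(\bm e_a\bm e_a^T+\bm e_b\bm e_b^T).
\end{multline}
This reproduces the off-diagonal entries of $g^TDg$. The remainder is an $XYZ$ model $K_a=\sum_bc_{ba}D_{bb}$, with
\begin{equation}
c_{aa}=g_a^2-\frac{g_a}{2}\sum_{b\ne a}g_b,\qquad c_{ba}=-\frac{g_ag_b}{2}\quad(b\ne a).
\end{equation}
Its maxima are $\max K_a=\sum_bc_{ba}+3x_a$, where $x_a=-\min_bc_{ba}$. Adding the weight $2\sum_{a<b}g_ag_b$ already used gives the total $\|g\|^2+3\sum_ax_a$.

Put $\ell=g_1+g_2$. The ordering of the $g_a$ implies $x_1=x_2=g_1g_2/2$ and $x_3\le g_3\ell/2$. The total is therefore at most
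\begin{equation}
\ell^2+g_1g_2+\tfrac32\ell g_3+g_3^2\le\tfrac54(\ell+g_3)^2 ,
\end{equation}
where we used $g_1g_2\le\ell^2/4$. This is Eq.~(\ref{eq:cost}).

For the lower bound take the doublet $m=0,1$, which has $g_1^2=g_2^2=(1+1/J)/4$. The matrices $D(\rh)$ span the traceless symmetric matrices. Comparing coefficients in any decomposition~(\ref{eq:dec}) of $g^TDg$ gives
\begin{align}
\sum_lp_l\,n_{l,b}^2u_{l,a}^2&=g_a^2\delta_{ab}+y_a,\label{eq:y}\\
2\sum_lp_l\,n_{l,1}n_{l,2}u_{l,1}u_{l,2}&=g_1^2 ,
\end{align}
for some numbers $y_a\ge0$. Hence
\begin{equation}
y_1+y_2=\sum_lp_l\bigl(n_{l,2}^2u_{l,1}^2+n_{l,1}^2u_{l,2}^2\bigr)\ge g_1^2 .
\end{equation}
Summing Eq.~(\ref{eq:y}) over $a$ and $b$ gives $\sum_lp_l\ge5g_1^2=\frac54(1+1/J)$.

\section{Contribution of the electric dipoles}
\label{app:el}

Let $V$ map into both OPS, and normalize the magnetic moment by $\mu=13\mu_B$. It does not connect the two parities, and the maximal moment for $J=9$ is about $11.9\mu_B<\mu$. The operator bounds of Appendix~\ref{app:doublet} apply to each block, so $\|g\|\le1$ still holds.

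Define a matrix $\eta$ by Eq.~(\ref{eq:g}) with $\bm m$ replaced by $c\,\bm d/\mu$, where $\bm d$ is the electric dipole operator and $c$ the speed of light. The electric DDI adds $\overline{\eta^TD\eta}$ to $K$, and hence $\overline{\|\eta\|^2}$ to the right side of Eq.~(\ref{eq:budget}).

Let $P_9$ and $P_{10}$ project onto the two levels. Write $d_\alpha=B_\alpha+B_\alpha^\dagger$ with $B_\alpha=P_9d_\alpha P_{10}$. The Wigner-Eckart theorem gives $\sum_\alpha B_\alpha B_\alpha^\dagger=d^2P_9/19$. In the Frobenius norm,
\begin{align}
\frac{\mu^2}{c^2}\|\eta\|^2&\le\frac12\sum_\alpha\|V^\dagger d_\alpha V\|^2
\le2\sum_\alpha\|V^\dagger B_\alpha V\|^2\nonumber\\
&\le2\sum_\alpha\tr(V^\dagger B_\alpha B_\alpha^\dagger V)=\frac{4d^2}{19}\,p_9 .
\end{align}
Here $p_9=\frac12\tr(V^\dagger P_9V)$ is the $J=9$ population averaged over the two states. With $1/t_9=\Gamma\overline{p_9}$ we obtain
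\begin{equation}
\overline{\|\eta\|^2}\le\frac{t_*}{t_9},\qquad
t_*=\frac{4}{19\Gamma}\Bigl(\frac{cd}{\mu}\Bigr)^2 .
\label{eq:el}
\end{equation}
Since $cd/\mu=63.5$, the calculated $\Gamma$ gives $t_*\approx28$~ms. This proves (C).

\section{Convergence of the driven evolution}
\label{app:conv}

We use Eqs.~(\ref{eq:H}) and~(\ref{eq:stark}) for a fixed number of atoms, with $\bm b_i$ and its first two time derivatives bounded. Between pulses the body-frame Hamiltonian is $H_0+H_1(t)$. Here $H_0=q\sum_i(J_{i,z}^2-J^2)$, and $H_1$ contains Eq.~(\ref{eq:H}) and the inertial term. Let $P$ project onto the kernel of $H_0$, which is the isospin space. Let $\mathcal R$ be the inverse of $H_0$ on the complement and zero on the kernel, so that $\|\mathcal R\|_{\rm op}=1/\Delta_g$.

We apply a standard large-gap argument~\cite{Burgarth}. Let $\psi=P\psi$ be normalized and solve $i\hbar\dot\psi=PH_1\psi$. For $\xi=\psi-\mathcal RH_1\psi$, substitution gives
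\begin{multline}
(i\hbar\partial_t-H_0-H_1)\xi\\
=(H_1\mathcal RH_1-\mathcal RH_1PH_1-i\hbar\mathcal R\dot H_1)\psi .
\end{multline}
Let $h_1$ and $h_1'$ bound the operator norms of $H_1$ and $\dot H_1$. On an interval of length $t$ where $H_1$ is smooth, the exact and projected evolutions differ by at most
\begin{equation}
\bigl[2h_1+t(h_1'+2h_1^2/\hbar)\bigr]/\Delta_g .
\end{equation}
The errors of successive intervals add.

Let pulses and reorientations take a fraction $\epsilon$ of the cycle. Omitting Eq.~(\ref{eq:H}) during these periods changes the evolution over a time $t$ by $O(\epsilon t)$. Each remaining stage is exactly the exponential of its contribution to $H_K$, times the phases bounded in Eq.~(\ref{eq:noise}). These phases total $O(tT^2)$. A time-symmetric product of the stages differs from $\exp(-iH_KT/\hbar)$ by $O(T^3)$ per cycle~\cite{Childs}.

At multiples $t$ of the cycle time, and for $\Delta_g\to\infty$, the evolution of the isospins is therefore
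\begin{equation}
e^{-iH_Kt/\hbar}+O(\epsilon t)+O(tT^2),
\end{equation}
up to a global phase.

\end{document}
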